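\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}

\title[Multiplicative invariant fields of cyclic groups]
{Multiplicative Invariant Fields of Cyclic Groups beyond Class Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
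Let $C_m$ be the cyclic group of order $m$, let $M$ be a $C_m$-lattice and let $k$ be a field containing a primitive $m$-th root of unity. It is an old problem whether the multiplicative invariant field $k(M)^{C_m}$ is always stably rational over $k$. The answer is yes if $\bZ[\zeta_m]$ has class number one. The classical method breaks down for all other $m$, beginning with $m=23$ and $m=29$, because it meets the ideal class obstruction of Swan's counter-example to Noether's problem. We show that this obstruction can be overcome in positive characteristic.
Theorem 1. Let $(m,p)$ be one of $(23,47)$, $(29,59)$, $(39,79)$, $(51,103)$, $(52,53)$, $(56,113)$, $(63,127)$, $(72,73)$, $(96,97)$. Then $k(M)^{C_m}$ is stably rational for every $C_m$-lattice $M$ and every field $k$ of characteristic $p$.
Theorem 2. Let $(m,p)$ be $(23,47)$ or $(29,59)$. Then Noether's problem over $\overline{\bF}_p$ has an affirmative answer for every group of order prime to $p$ with an abelian normal subgroup of index $m$.
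Both theorems rest on an explicit transcendence basis, which exists for every odd prime $p$ when $m=p-1$ or $m=(p-1)/2$. The problem remains open in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

Let $k$ be a field and $\Gamma$ be a finite group. Write $k(\Gamma)$ for the fixed field of $k(x_g:g\in\Gamma)$ under the regular action of $\Gamma$. Noether's problem is to decide whether $k(\Gamma)$ is {\it $k$-rational}, i.e.\ purely transcendental over $k$. Two extensions of $k$ are {\it stably isomorphic} if they become $k$-isomorphic after finitely many variables are adjoined to each. An extension is {\it stably $k$-rational} if it is stably isomorphic to $k$.

When $k$ has enough roots of unity, Fischer's theorem solves the problem for abelian groups. The next case is that of a group with an abelian normal subgroup $A$ such that $\Gamma/A$ is cyclic. After taking the invariants of $A$, one is left with an action of a cyclic group of the following kind.

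\begin{definition}\label{d1.1}
Let $G$ be a finite group. A {\it $G$-lattice} is a $\bZ[G]$-module $M$ which is free of finite rank over $\bZ$. We denote by $k(M)$ the quotient field of the group algebra $k[M]$. The group $G$ acts on it, trivially on $k$, and $k(M)^G$ is the {\it multiplicative invariant field} of $M$.

More generally, an action of $G$ on $k(x_1,\ldots,x_n)$ by $k$-automorphisms is {\it monomial} if it preserves the group $U$ generated by $k^\times$ and $x_1,\ldots,x_n$. We call $U/k^\times$ the lattice of the action.
\end{definition}

This article is concerned with the following question, for whose background we refer to \cite[Chapters 9 and 10]{Lo}. {\it If $G=C_m$ is cyclic and $k$ contains a primitive $m$-th root of unity, is $k(M)^G$ stably $k$-rational for every $G$-lattice $M$?} We first recall what is known. Let $h_m$ be the class number of $\bZ[\zeta_m]$.

\begin{theorem}[{Endo and Miyata \cite{EM1,EM2}, Hajja \cite{Ha}, Kang \cite{Ka1}}]\label{thOne}
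Assume that $h_m=1$.\\
{\rm (1)} If $k$ contains a primitive $m$-th root of unity, then $k(M)^{C_m}$ is stably $k$-rational for every $C_m$-lattice $M$.\\
{\rm (2)} Let $\Gamma$ be a finite group of exponent $e$ with an abelian normal subgroup $A$ such that $\Gamma/A\simeq C_m$. If $k$ contains a primitive $e$-th root of unity, then $k(\Gamma)$ is $k$-rational.
\end{theorem}

Only finitely many $m$ satisfy $h_m=1$ \cite{MM}, and the smallest ones which do not are $23$ and $29$. For general $m$, Chu and Huang \cite{CH} and Kang and Zhou \cite{KZ} proved the rationality of $k(C_r\rtimes C_m)$ under hypotheses which make the relevant ideals of cyclotomic rings principal.

These results can all be understood in one way. After a variable is adjoined, $k(M)^G$ becomes the function field of an algebraic torus over a rational function field, and this torus is stably rational over its base. That happens if and only if the flabby class $[M]^{fl}$ vanishes. For $G=C_m$ the flabby class amounts to an ideal class of $\bZ[\zeta_d]$ for each $d\mid m$ (see Section \ref{sePre}). It is the invariant which produced the first counter-examples to Noether's problem.

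\begin{theorem}[{Swan \cite{Sw1}, Endo and Miyata \cite{EM1}, Lenstra \cite{Le}, Plans \cite{Pl}}]\label{thPl}
For a prime number $p$ the following statements are equivalent:\\
{\rm (i)} $\bQ(C_p)$ is $\bQ$-rational;\\
{\rm (ii)} the prime ideals of $\bZ[\zeta_{p-1}]$ above $p$ are principal;\\
{\rm (iii)} $p\le 43$ or $p\in\{61,67,71\}$.
\end{theorem}

In our question the base of the torus is not part of the data, so a non-zero flabby class need not be an obstruction. Sometimes it is one: Gong, Liang and Xu \cite{GLX} recently used the flabby class of a torus over a rational complex surface to show that its total space is not stably rational. Their proof uses a degeneration of the splitting cover. Unramified cohomology gives no information on our question, because the fields $k(M)^{C_m}$ are retract rational (see \cite{Ka2}). As far as we know, the question has not been answered for any $m$ with $h_m>1$, over any field.

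We answer it for nine such $m$, among them the two smallest, in one characteristic each.

\medskip
\begin{center}
Table $1$: the pairs $(m,p)$\\[2mm]
\begin{tabular}{c|ccccccccc}
$m$ & $23$ & $29$ & $39$ & $51$ & $52$ & $56$ & $63$ & $72$ & $96$\\\hline
$p$ & $47$ & $59$ & $79$ & $103$ & $53$ & $113$ & $127$ & $73$ & $97$\\
$h_m$ & $3$ & $8$ & $2$ & $5$ & $3$ & $2$ & $7$ & $3$ & $9$
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{thA}
Let $(m,p)$ be a pair in {\rm Table} $1$, $G=C_m$ and $k$ be a field of characteristic $p$.\\
{\rm (1)} $k(M)^G$ is stably $k$-rational for every $G$-lattice $M$.\\
{\rm (2)} If $k$ is algebraically closed, then $k(x_1,\ldots,x_n)^G$ is stably $k$-rational for every monomial action of $G$.\\
{\rm (3)} In {\rm (2)}, assume that $m=23$ or $29$, that the lattice of the action is faithful, and that $n\ge p$. Then $k(x_1,\ldots,x_n)^G$ is $k$-rational.
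\end{theorem}

\begin{theorem}\label{thB}
Let $(m,p)$ be a pair in {\rm Table} $1$ and $k$ be an algebraically closed field of characteristic $p$. Let $\Gamma$ be a finite group of order prime to $p$ with an abelian normal subgroup $A$ such that $\Gamma/A\simeq C_m$. Then $k(\Gamma)$ is stably $k$-rational. If $m=23$ or $29$, then $k(\Gamma)$ is $k$-rational.
\end{theorem}

Both theorems come from a result which holds for all odd primes.

\begin{definition}\label{d1.6}
Let $p$ be an odd prime number. The group $\bF_p^\times$ acts on $P=\bigoplus_{j\in\bF_p}\bZ\cdot x_j$ by $\gamma\cdot x_j=x_{\gamma j}$. Define the sublattice
\[
M_p=\Big\{\sum_j n_jx_j\in P:\ \sum_j n_j\,j=0\ \text{in}\ \bF_p\Big\}.
\]
It has rank $p$ and index $p$. It is the lattice which arises when the regular representation of $C_p$ is diagonalized over $\bQ(\zeta_p)$.
\end{definition}

\begin{theorem}\label{thC}
Let $k$ be a field of odd characteristic $p$, and let $G$ be the subgroup of $\bF_p^\times$ of order $m$, where $m=p-1$ or $m=(p-1)/2$.\\
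{\rm (1)} $k(M_p)^G$ is $k$-rational.\\
{\rm (2)} Assume that $p\ge47$, $p\ne61,67,71$, and that $m=p-1$ or $m$ is odd. Then the flabby class of the $G$-lattice $M_p$ is not zero.
\end{theorem}

\begin{remark}
(1) By Theorem \ref{thC}, the vanishing of $[M]^{fl}$ is not necessary for the rationality of $k(M)^G$ when $G$ is cyclic. Note that the characteristic does not divide the order of the group in any of our theorems.\\
(2) Table $1$ contains every cyclotomic field of class number $2$ or $3$ \cite{Ma}.\\
(3) We do not settle the question in general. Nothing is proved here over $\bC$, and for a given $m$ our rationality results need the characteristic to be $m+1$ or $2m+1$. For an arbitrary divisor $m$ of $p-1$, Theorem \ref{thGen} presents $k(M_p)^G$ by $p+1$ generators with an explicit relation, but we do not know in general whether this field is stably rational.
\end{remark}

The idea of the proof of Theorem \ref{thC} is as follows. In characteristic $p$, the field $k(M_p)$ is the field of constants of a derivation $\partial$ of $k(P)$. We write $\partial$ in terms of the single coordinate $f=\sum_jx_j$, and we recover the variables $x_j$ from the resulting coefficients by diagonalizing $\partial$. This reverses the diagonalization of a generic matrix used by Procesi and Formanek (see \cite{Fo}). Here the Witt algebra takes the place of the matrix algebra, and $\bF_p^\times$, its Weyl group in the sense of Premet \cite{Pr}, takes the place of the symmetric group. The one relation among the coefficients is Cartier's identity for logarithmic derivatives.

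The paper is arranged as follows. Section \ref{sePre} collects the facts on lattices which we use. Theorem \ref{thC} is proved in Section \ref{seGen}. In Section \ref{seCl} we study the class groups of the fields in Table $1$, and in Section \ref{seA} we prove Theorem \ref{thA}. Section \ref{seN} contains the proof of Theorem \ref{thB} and a result on Frobenius groups in all but finitely many characteristics.

\medskip
Notation and terminology. $C_m=\langle\sigma\rangle$ is the cyclic group of order $m$, $\Phi_d$ is the $d$-th cyclotomic polynomial, and $\zeta_d\in\bC$ is a primitive $d$-th root of unity. For $d\mid m$ we put $\cO_d=\bZ[\zeta_d]=\bZ[C_m]/(\Phi_d(\sigma))$, and $\Cl(\cO_d)$ is its ideal class group. A non-zero finitely generated torsion-free $\cO_d$-module is isomorphic to $\fa\oplus\cO_d^{\,r-1}$ for some ideal $\fa$; the class $[\fa]$ is its {\it Steinitz class}.

\section{Preliminaries on lattices of cyclic groups}\label{sePre}

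We begin with two standard results.

\begin{lemma}[{No-name lemma, see \cite[Section 1]{Le}}]\label{lemNN}
Let a finite group $G$ act on a rational function field $L(y_1,\ldots,y_n)$. Assume that $G$ preserves $L$ and $\sum_iLy_i$, and that it acts faithfully on $L$. Then $\sum_iLy_i$ has an $L$-basis $z_1,\ldots,z_n$ of invariant elements, and $L(y_1,\ldots,y_n)^G=L^G(z_1,\ldots,z_n)$.

In particular, if $0\to M\to E\to Q\to0$ is an exact sequence of $G$-lattices, where $M$ is faithful and $Q$ is a permutation lattice, then $k(E)^G$ is rational over $k(M)^G$.
\end{lemma}

\begin{theorem}[{Fischer \cite{Fi}}]\label{thFi}
If $G$ is a finite abelian group of exponent $e$ and $k$ contains a primitive $e$-th root of unity, then $k(G)=k(\bZ[G])^G$ is $k$-rational.
\end{theorem}

\begin{definition}\label{d2.3}
Two $G$-lattices $M$ and $M'$ are {\it equivalent} if there are exact sequences of $G$-lattices
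\[
0\to M\to E\to Q\to0,\qquad 0\to M'\to E\to Q'\to0
\]
where $Q$ and $Q'$ are permutation lattices. This is the same as saying that $[M]^{fl}=[M']^{fl}$ \cite[Section 1]{CTS}. By Lemma \ref{lemNN}, equivalent faithful lattices have stably isomorphic multiplicative invariant fields.
\end{definition}

\begin{theorem}[{Endo and Miyata \cite{EM2}, Lenstra \cite[Section 2]{Le}; see also \cite{Sw2}}]\label{thEM}
Let $G=C_m$.\\
{\rm (1)} Every $G$-lattice is equivalent to a non-zero projective $G$-lattice.\\
{\rm (2)} Two non-zero projective $G$-lattices $N$ and $N'$ are equivalent if and only if, for every $d\mid m$, the $\cO_d$-modules $N/\Phi_d(\sigma)N$ and $N'/\Phi_d(\sigma)N'$ have the same Steinitz class.
\end{theorem}

For a $C_m$-lattice $M$ and $d\mid m$, define $c_d(M)\in\Cl(\cO_d)$ to be the Steinitz class of $N/\Phi_d(\sigma)N$, where $N$ is a non-zero projective lattice equivalent to $M$. By Theorem \ref{thEM} these classes are well defined and determine $M$ up to equivalence. They are all trivial if and only if $[M]^{fl}=0$.

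\begin{lemma}\label{lemI}
Let $G=C_m$, let $r$ be a prime number with $r\equiv1\pmod m$, and let $t$ be an integer of order $m$ modulo $r$. Put $I_{r,t}=(r,\sigma-t)\subset\bZ[G]$ and $\fp_{r,t}=(r,\zeta_m-t)\subset\cO_m$. Then $c_m(I_{r,t})=[\fp_{r,t}]$, and $c_d(I_{r,t})=1$ for all $d\mid m$ with $d<m$. Every prime ideal of $\cO_m$ above $r$ is equal to $\fp_{r,t}$ for some $t$.
\end{lemma}
\begin{proof}
Write $I=I_{r,t}$, so that $\bZ[G]/I=\bF_r$ with $\sigma$ acting by $t$. At a prime other than $r$, the localizations of $I$ and $\bZ[G]$ agree. Since $r\nmid m$, the ring $\bZ_{(r)}[G]$ is the product of the principal ideal domains $\cO_d\otimes\bZ_{(r)}$. Hence $I$ is projective, and the sequence
\[
0\to I/\Phi_d(\sigma)I\to\cO_d\to\bF_r/\Phi_d(t)\bF_r\to0
\]
is exact, as one checks at each prime. The last term is $0$ if $d<m$, and it is $\cO_m/\fp_{r,t}$ if $d=m$. The final assertion holds because the roots of $\Phi_m$ in $\bF_r$ are the elements of order $m$.
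\end{proof}

\section{Proof of Theorem \ref{thC}}\label{seGen}

In this section $k$ is a field of odd characteristic $p$, and $G$ is any subgroup of $\bF_p^\times$. Let $m$ be its order, and put $s=(p-1)/m$. Define
\[
K=k(P)=k(x_j:j\in\bF_p),\qquad K_0=k(M_p).
\]
Then $[K:K_0]=p$, and $K_0$ contains the $p$-th power of every element of $K$. The $k$-derivation $\partial$ of $K$ given by $\partial x_j=jx_j$ multiplies the monomial $\prod_jx_j^{n_j}$ by $\sum_jn_j\,j$. Thus it vanishes on $K_0$. Put
\[
f=\sum_{j\in\bF_p}x_j,\qquad a=f^p\in K_0,\qquad w=\frac{\partial f}{f}.
\]
Since $\partial f\neq0$, we have $f\notin K_0$. Therefore $1,f,\ldots,f^{p-1}$ is a basis of $K$ over $K_0$. Let $\varepsilon:K\to K_0$ be the $K_0$-linear map which sends an element to its coefficient of $1$ in this basis. Finally define $u\in K$ and $u_0,\ldots,u_{p-1}\in K_0$ by
\[
u=w^m=u_0+u_1f+\cdots+u_{p-1}f^{p-1}.
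\]

\begin{theorem}\label{thGen}
We have $k(M_p)^G=k(a,u_0,\ldots,u_{p-1})$. These generators satisfy the relation $\varepsilon(u^s)=1$.
\end{theorem}
\begin{proof}
Write $E=k(a,u_0,\ldots,u_{p-1})$.

\medskip
Step 1. We show that $E\subset K_0^G$.

An element $\gamma\in G$ fixes $f$, and
\[
\gamma\cdot\partial f=\sum_jj\,x_{\gamma j}=\gamma^{-1}\,\partial f .
\]
Since $\gamma^m=1$, it fixes $u=w^m$. It also preserves $K_0$. By the uniqueness of the expansion of $u$ in powers of $f$, it fixes each $u_i$. It fixes $a=f^p$ as well.

\medskip
Step 2. We show that $E=K_0^G$.

Put $E'=E(w^p)\subset K_0$ and $S=E'(f)\sub-set K$. We have
\[
(w^p)^m=u^p=\sum_iu_i^pa^i\in E,\qquad f^p=a\in E.
\]
Hence $[E':E]\le m$ and $[S:E']\le p$.

The field $S$ contains $u$, so it contains $w=w^p/u^s$. The derivation $\partial$ vanishes on $E'$, and $\partial f=wf\in S$. It follows that $\partial S\subset S$. In particular, $S$ contains
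\[
\partial^nf=\sum_{j\in\bF_p}j^nx_j\qquad(0\le n\le p-1).
\]
The Vandermonde matrix $(j^n)$ is invertible over $\bF_p$. Thus $S$ contains all the $x_j$, that is, $S=K$. Consequently
\[
[K:E]\le pm=[K:K_0^G].
\]
Together with Step 1, this gives $E=K_0^G$.

\medskip
Step 3. We prove the relation.

Let $\theta=w^{-1}\partial$. This is the $K_0$-derivation of $K$ with $\theta f=f$. We claim that
\begin{equation}\label{eqCartier}
\varepsilon\Big(\frac{\theta y}{y}\Big)=\Big(\frac{\theta y}{y}\Big)^p\qquad\text{for all }y\in K^\times .
\end{equation}
This is Cartier's identity; we include a proof. Let $\Omega$ be an algebraic closure of $K_0$. We extend $\theta$ and $\varepsilon$ linearly to $K\otimes_{K_0}\Omega=\Omega[X]/(X^p-a)$, where $X$ corresponds to $f$ and $\theta=X\,d/dX$. In this ring $y$ is a non-zero constant times a product of units of the form $X-\alpha$. Both sides of \eqref{eqCartier} turn products into sums, and both vanish on constants. So we may assume that $y=X-\alpha$ with $\alpha^p\ne a$. Then
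\[
\frac{\theta y}{y}=\frac{X}{X-\alpha}=\frac{X(X-\alpha)^{p-1}}{a-\alpha^p}.
\]
The last numerator is a monic polynomial of degree $p$ without constant term, so $\varepsilon$ sends it to $a$. Hence both sides of \eqref{eqCartier} are equal to $a/(a-\alpha^p)$.

Now take $y=x_1$, for which $\theta y/y=w^{-1}$. We obtain $\varepsilon(w^{-1})=w^{-p}$. Since $w^p\in K_0$, it follows that
\[
\varepsilon(u^s)=\varepsilon(w^{p-1})=w^p\,\varepsilon(w^{-1})=1.\qedhere
\]
\end{proof}

We also need the flabby class of $M_p$.

\begin{lemma}\label{lemM}
Let $t$ be a generator of $G$, and identify $C_m=\langle\sigma\rangle$ with $G$ by $\sigma\mapsto t$. Then $M_p$ is equivalent to $I_{p,t}$.
\end{lemma}
\begin{proof}
Write $P=\bZ[G]\cdot x_1\oplus Q$, where $Q$ is the permutation lattice spanned by the $x_j$ with $j\notin G$. The map $P\to\bF_p$, $x_j\mapsto j$, is already surjective on $\bZ[G]\cdot x_1$, and its kernel there is $I_{p,t}\cdot x_1$. So the projection to $Q$ gives an exact sequence $0\to I_{p,t}\to M_p\to Q\to0$.
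\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(1) The field $k(M_p)^G$ has transcendence degree $p$ over $k$, so it suffices to generate it by $p$ elements.

\medskip
Case 1. $m=p-1$. Here $s=1$, and the relation in Theorem \ref{thGen} is $u_0=1$. Thus
\[
k(M_p)^G=k(a,u_1,\ldots,u_{p-1}).
\]

Case 2. $m=(p-1)/2$. Here $s=2$, and the relation is
\[
u_0^2+a\,v=1,\qquad\text{where }v=2\sum_{i=1}^{m}u_iu_{p-i}.
\]
Suppose that $v=0$. Then $u_0=\pm1$, and $u_1,\ldots,u_{p-1}$ are algebraically dependent. So $k(a,u_0,\ldots,u_{p-1})$ has transcendence degree at most $p-1$, which is a contradiction. Hence $v\ne0$ and $a=(1-u_0^2)/v$. Thus
\[
k(M_p)^G=k(u_0,u_1,\ldots,u_{p-1}).
\]

(2) Under the assumption on $m$ we have $\cO_m=\bZ[\zeta_{p-1}]$. By Lemmas \ref{lemM} and \ref{lemI}, $c_m(M_p)=[\fp_{p,t}]$. This class is non-trivial by Theorem \ref{thPl}.
\end{proof}

\begin{corollary}\label{corC}
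Let $k$ be a field of odd characteristic $p$, and let $G=C_m$ with $m=p-1$ or $m=(p-1)/2$. Let $M$ be a faithful $G$-lattice such that\\
{\rm (i)} $c_d(M)=1$ for all $d\mid m$ with $d<m$, and\\
{\rm (ii)} $c_m(M)$ is trivial or is the class of a prime ideal above $p$.\\
Then $k(M)^G$ is stably $k$-rational.
\end{corollary}
\begin{proof}
If $c_m(M)=1$, then $M$ is equivalent to $\bZ[G]$, and Theorem \ref{thFi} applies because $\bF_p$ contains a primitive $m$-th root of unity. Otherwise $M$ is equivalent to some $I_{p,t}$ by Lemma \ref{lemI}. By Lemma \ref{lemM} it is then equivalent to $M_p$, with $\sigma$ acting as $t$. Apply Theorem \ref{thC} (1).
\end{proof}

\section{The class groups of the fields in Table 1}\label{seCl}

We use the following published values \cite{Ma,MM}; see also the tables in \cite{Wa}. For $m$ in Table $1$, the class number $h_m$ is as shown there, and the maximal real subfield of $\bQ(\zeta_m)$ has class number one. Moreover, $h_d=1$ for every proper divisor $d$ of $m$.

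\begin{lemma}\label{lemCl}
Let $(m,p)$ be a pair in {\rm Table} $1$. Then every non-trivial ideal class of $\cO_m$ contains a prime ideal above $p$.
\end{lemma}
\begin{proof}
Write $F=\bQ(\zeta_m)$, $C=\Cl(\cO_m)$ and $\Delta=\operatorname{Gal}(F/\bQ)=(\bZ/m\bZ)^\times$. It suffices to show that the primes above $p$ are not principal and that $\Delta$ is transitive on $C\setminus\{1\}$.

\medskip
Step 1. The primes above $p$ are not principal.

If $m\ne56$, then $m=p-1$, or $m$ is odd and $2m=p-1$. So $\cO_m=\bZ[\zeta_{p-1}]$, and Theorem \ref{thPl} applies.

If $m=56$, we use Swan's norm argument \cite{Sw1}. The prime $113$ splits completely in $F$, and $F$ contains $\bQ(\sqrt{-14})$. The relative norm of a generator of a prime above $113$ would give integers $b,c$ with $b^2+14c^2=113$. This is impossible, since none of $113$, $99$, $57$ is a square.

\medskip
Step 2. Let $\Delta'\subset\Delta$ be a subgroup of order prime to $h_m$, and let $F'$ be its fixed field. Then $|C^{\Delta'}|$ divides the class number of $F'$.

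Indeed, if $c\in C^{\Delta'}$, then $c^{|\Delta'|}$ is the extension to $F$ of the norm of $c$ to $F'$. Since raising to the power $|\Delta'|$ is bijective on $C^{\Delta'}$, this group lies in the image of the class group of $F'$.

In particular, if $h_m$ is an odd prime, then complex conjugation acts on $C$ by inversion.

\medskip
Step 3. The group $\Delta$ is transitive on $C\setminus\{1\}$.

Case 1. $m=39$ or $56$. Here $|C|=2$, and there is nothing to prove.

Case 2. $m=23$, $52$ or $72$. Here $|C|=3$, and complex conjugation interchanges the two non-trivial classes.

Case 3. $m=51$ or $63$. Here $|C|=\ell$ is $5$ or $7$ respectively, and $\ell\nmid|\Delta|$. The group $\Delta$ acts through a character $\chi:\Delta\to\bF_\ell^\times$ with $\chi(-1)=-1$. If $\chi$ is not surjective, then it has order $2$. In that event Step 2, applied to $\Ker\chi$, gives an imaginary quadratic subfield of $F$ whose class number is divisible by $\ell$. But the possible subfields $\bQ(\sqrt{-3})$, $\bQ(\sqrt{-51})$, $\bQ(\sqrt{-7})$ have class numbers $1$, $2$, $1$. Hence $\chi$ is surjective.

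Case 4. $m=29$. Let $\Delta'$ be the subgroup of order $7$. Its fixed field is a Galois $2$-extension of $\bQ$ in which only one finite prime ramifies, so it has odd class number \cite[Theorem 10.4]{Wa}. By Step 2, $C^{\Delta'}=1$. So the seven non-trivial classes form one orbit of $\Delta'$.

Case 5. $m=96$. The element $\delta=5\in\Delta$ has order $8$. The fixed field of $\delta^4=49$ is $\bQ(\zeta_{48})$, which has class number one. By Step 2, $\delta^4$ fixes no non-trivial class. So $\langle\delta\rangle$ acts freely, and therefore transitively, on the eight non-trivial classes.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{seA}

Throughout this section $(m,p)$ is a pair in Table $1$, $G=C_m=\langle\sigma\rangle$, and $k$ is a field of characteristic $p$. Note that $m=p-1$ or $m=(p-1)/2$ in every case.

\begin{proof}[Proof of Theorem \ref{thA} (1)]
If $M$ is faithful, it satisfies the hypotheses of Corollary \ref{corC}. Indeed, (i) holds because $h_d=1$ for the proper divisors $d$ of $m$, and (ii) holds by Lemma \ref{lemCl}.

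If $M$ is not faithful, it is a faithful $C_e$-lattice for a proper divisor $e$ of $m$. Then $h_d=1$ for all $d\mid e$. So $M$ is equivalent to $\bZ[C_e]$ as a $C_e$-lattice, and Theorem \ref{thFi} applies.
\end{proof}

From now on $k$ is algebraically closed. We consider a monomial action of $G$ on $K=k(x_1,\ldots,x_n)$ with lattice $M$.

\begin{proof}[Proof of Theorem \ref{thA} (2)]
Let $H$ be the image of $G$ in $\operatorname{Aut}(K)$. Let $H$ act on a new variable $y$ through a faithful character, and put $L=k(y)$.

For every subgroup $H'$ of $H$, we have $H^1(H',L^\times)=0$ by Hilbert's Theorem 90 and $H^2(H',L^\times)=0$ by Tsen's theorem. Hence $L^\times$ is a cohomologically trivial $H$-module, and so is $\Hom(M,L^\times)$ \cite[Chapter IX, \S5]{Se}. In particular,
\[
\Ext^1_{\bZ[H]}(M,L^\times)=H^1(H,\Hom(M,L^\times))=0 .
\]
The subgroup of $K(y)^\times$ generated by $L^\times$ and $x_1,\ldots,x_n$ is an extension of $M$ by $L^\times$, so it splits. A splitting gives an $H$-equivariant isomorphism $K(y)\simeq L(M)$.

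We now apply Lemma \ref{lemNN} three times. The field $K(y)^H\simeq L(M)^H$ is rational over $K^H$. The field $L(M\oplus\bZ[H])^H$ is rational over $L(M)^H$, and also over $k(M\oplus\bZ[H])^H$. The last field is stably $k$-rational by part (1). Hence so is $K^H$.
\end{proof}

For part (3) we keep track of the number of variables. Let $m$ be the prime $23$ or $29$, and put $\cO=\cO_m$. For a faithful $G$-lattice $M$, let
\[
M'=\Ker\big(\Phi_m(\sigma):M\to M\big).
\]
This is a non-zero torsion-free $\cO$-module, and $M/M'$ is a lattice on which $G$ acts trivially.

\begin{lemma}\label{lemRed}
Assume that $M$ is faithful, and let $[\fa]$ be the Steinitz class of $M'$. Then
\[
K^G\simeq k(\fa)^G(z_1,\ldots,z_{n-m+1}),
\]
where the ideal $\fa$ is regarded as a $G$-lattice and the $z_i$ are variables.
\end{lemma}
\begin{proof}
Step 1. The map $\sigma-1$ is injective on $M'$, and $k^\times$ is divisible. So $\sigma-1$ is surjective on $\Hom(M',k^\times)$, and $H^1(G,\Hom(M',k^\times))=0$. Thus $M'$ lifts to a $G$-submodule of the group generated by $k^\times$ and the $x_i$, and we may regard $k(M')$ as a $G$-stable subfield of $K$.

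Choose monomials $y_1,\ldots,y_l$ whose images form a basis of $M/M'$. Then $K=k(M')(y_1,\ldots,y_l)$ and $\sigma(y_i)\in k(M')\,y_i$. By Lemma \ref{lemNN}, $K^G$ is rational over $k(M')^G$.

\medskip
Step 2. Let $L$ be any field on which $G$ acts faithfully. We claim that $L(\cO)^G$ is rational over $L^G$.

The lattice $\cO$ is isomorphic to the augmentation ideal of $\bZ[G]$. So $L(\cO)$ is the subfield of homogeneous elements of degree zero in $L(y_g:g\in G)$. By Lemma \ref{lemNN}, $\sum_gLy_g$ has a basis of invariant elements $v_1,\ldots,v_m$. Then $L(\cO)^G=L^G(v_2/v_1,\ldots,v_m/v_1)$, which proves the claim.

Since $M'\simeq\fa\oplus\cO^{r-1}$, repeated use of the claim shows that $k(M')^G$ is rational over $k(\fa)^G$. The latter field has transcendence degree $m-1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (3)]
By Lemma \ref{lemRed}, it suffices to show that
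\[
k(\fa)^G(z_1,\ldots,z_{p-m+1})
\]
is $k$-rational for every non-zero ideal $\fa$ of $\cO$.

If $\fa$ is principal, apply Lemma \ref{lemRed} to the lattice $\bZ[G]$ and use Theorem \ref{thFi}.

Otherwise $[\fa]=[\fp_{p,t}]$ for some $t$, by Lemmas \ref{lemCl} and \ref{lemI}. Let $\sigma$ act as $t$ on the lattices $M_p\subset P$ of Definition \ref{d1.6}. Then $P\simeq\bZ\oplus\bZ[G]^2$, so $P'\simeq\cO^2$. The map $P'\to\bF_p=\cO/\fp_{p,t}$ is surjective, because it sends $x_t-x_1$ to $t-1\ne0$. Its kernel is $M_p'$, which therefore has Steinitz class $[\fp_{p,t}]$. Now Lemma \ref{lemRed} gives
\[
k(\fa)^G(z_1,\ldots,z_{p-m+1})\simeq k(M_p)^G .
\]
The right-hand side is $k$-rational by Theorem \ref{thC}.
\end{proof}

\section{Noether's problem for groups with an abelian normal subgroup}\label{seN}

\begin{proof}[Proof of Theorem \ref{thB}]
Put $G=\Gamma/A$. Since $p\nmid|A|$, the regular representation of $\Gamma$ over $k$ is $\bigoplus_\chi\operatorname{Ind}_A^\Gamma\chi$, where $\chi$ runs over the characters of $A$. So it has a basis $y_1,\ldots,y_n$ of eigenvectors of $A$, with $n=|\Gamma|$, such that $G$ permutes the lines $ky_i$ freely.

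The field $k(y_1,\ldots,y_n)^A$ is generated by the $A$-invariant monomials. Their exponents form a $G$-sublattice of finite index in $\bZ[G]^{|A|}$, which is thus faithful of rank $n$. Hence $k(\Gamma)$ is the fixed field of a monomial action of $G$ in $n$ variables with a faithful lattice. It is stably $k$-rational by Theorem \ref{thA} (2).

Let $m=23$ or $29$. If $|A|\ge3$, then $n\ge3m>p$, and $k(\Gamma)$ is $k$-rational by Theorem \ref{thA} (3). If $|A|\le2$, then $A$ is central. So $\Gamma$ is abelian, and Theorem \ref{thFi} applies.
\end{proof}

\begin{example}
Let $\Gamma=C_{139}\rtimes C_{23}$ be the non-abelian group of order $3197$. The primes of $\bZ[\zeta_{23}]$ above $139$ are not principal, because the equation $b^2+23c^2=4\cdot139$ has no integer solution. So criteria which require these ideals to be principal do not apply to $\Gamma$. By Theorem \ref{thB}, the field $\overline{\bF}_{47}(\Gamma)$ is rational.
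\end{example}

For the primes $p$ outside Table $1$, we still obtain infinitely many groups of this kind. If $r$ is a prime number with $r\equiv1\pmod m$, let $C_r\rtimes C_m$ denote the Frobenius group of order $rm$.

\begin{theorem}\label{thD}
Let $p\ge47$ be a prime number different from $61$, $67$, $71$, and let $k$ be an algebraically closed field of characteristic $p$. Let $m=p-1$, or let $m=(p-1)/2$ be odd. Then there is a set of primes $r\equiv1\pmod m$, of positive Dirichlet density, such that\\
{\rm (i)} no prime ideal of $\bZ[\zeta_m]$ above $r$ is principal, and\\
{\rm (ii)} $k(C_r\rtimes C_m)$ is stably $k$-rational.
\end{theorem}
\begin{proof}
Let $\Sigma\subset\Cl(\cO_m)$ be the set of classes of the primes above $p$. It is a single Galois orbit, and $1\notin\Sigma$ by Theorem \ref{thPl}. Consider the primes $r\ne p$ with $r\equiv1\pmod m$ whose prime factors in $\cO_m$ have their classes in $\Sigma$. They have positive density, by Chebotarev's theorem applied to the Hilbert class field of $\bQ(\zeta_m)$. They satisfy (i).

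Let $r$ be such a prime and $\Gamma=C_r\rtimes C_m$. The representation $W$ induced from a non-trivial character of $C_r$ is faithful. By Lemma \ref{lemNN}, the invariant field of the direct sum of $W$ and the regular representation is rational over the invariant field of either summand. So $k(\Gamma)$ is stably isomorphic to the invariant field of $W$.

We may choose a basis $y_i$ $(i\in\bZ/m\bZ)$ of $W$ such that $\sigma$ and a generator $\tau$ of $C_r$ act by
\[
\sigma:y_i\mapsto y_{i+1},\qquad\tau:y_i\mapsto\eta^{t^i}y_i .
\]
Here $\eta\in k$ is a primitive $r$-th root of unity, and $t$ has order $m$ modulo $r$. The $\tau$-invariant monomials form the lattice $I_{r,t}$. Hence the invariant field of $W$ is $k(I_{r,t})^{C_m}$. It is stably $k$-rational by Lemma \ref{lemI} and Corollary \ref{corC}.
\end{proof}

\begin{thebibliography}{GLX}

\bibitem[CH]{CH} H. Chu and S. Huang, {\it Noether's problem on semidirect product groups}, preprint, 2017.

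\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\it La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 175--229.

\bibitem[EM1]{EM1} S. Endo and T. Miyata, {\it Invariants of finite abelian groups}, J. Math. Soc. Japan {\bf 25} (1973), 7--26.

\bibitem[EM2]{EM2} S. Endo and T. Miyata, {\it On a classification of the function fields of algebraic tori}, Nagoya Math. J. {\bf 56} (1975), 85--104.

\bibitem[Fi]{Fi} E. Fischer, {\it Die Isomorphie der Invariantenk\"orper der endlichen Abel'schen Gruppen linearer Transformationen}, Nachr. K\"onigl. Ges. Wiss. G\"ottingen (1915), 77--80.

\bibitem[Fo]{Fo} E. Formanek, {\it The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra {\bf 7} (1979), 203--212.

\bibitem[GLX]{GLX} T. Gong, J. Liang and S. Xu, {\it Retract rational complex varieties that are not stably rational}, arXiv:2612.20331.

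\bibitem[Ha]{Ha} M. Hajja, {\it A note on monomial automorphisms}, J. Algebra {\bf 85} (1983), 243--250.

\bibitem[Ka1]{Ka1} M. Kang, {\it Rationality problem for some meta-abelian groups}, J. Algebra {\bf 322} (2009), 1214--1219.

\bibitem[Ka2]{Ka2} M. Kang, {\it Retract rational fields}, J. Algebra {\bf 349} (2012), 22--37.

\bibitem[KZ]{KZ} M. Kang and J. Zhou, {\it Noether's problem for some semidirect products}, Adv. Math. {\bf 368} (2020).

\bibitem[Le]{Le} H. W. Lenstra, Jr., {\it Rational functions invariant under a finite abelian group}, Invent. Math. {\bf 25} (1974), 299--325.

\bibitem[Lo]{Lo} M. Lorenz, {\it Multiplicative invariant theory}, Encyclopaedia Math. Sci. vol. 135, Springer, Berlin, 2005.

\bibitem[Ma]{Ma} J. M. Masley, {\it Solution of small class number problems for cyclotomic fields}, Compositio Math. {\bf 33} (1976), 179--186.

\bibitem[MM]{MM} J. M. Masley and H. L. Montgomery, {\it Cyclotomic fields with unique factorization}, J. Reine Angew. Math. {\bf 286/287} (1976), 248--256.

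\bibitem[Pl]{Pl} B. Plans, {\it On Noether's rationality problem for cyclic groups over $\bQ$}, Proc. Amer. Math. Soc. {\bf 145} (2017), 2407--2409.

\bibitem[Pr]{Pr} A. A. Premet, {\it The theorem on restriction of invariants, and nilpotent elements in $W_n$}, Math. USSR-Sb. {\bf 73} (1992), 135--159.

\bibitem[Se]{Se} J.-P. Serre, {\it Local fields}, Graduate Texts in Math. vol. 67, Springer, New York, 1979.

\bibitem[Sw1]{Sw1} R. G. Swan, {\it Invariant rational functions and a problem of Steenrod}, Invent. Math. {\bf 7} (1969), 148--158.

\bibitem[Sw2]{Sw2} R. G. Swan, {\it The flabby class group of a finite cyclic group}, in: Fourth International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. vol. 48, 2010, 259--269.

\bibitem[Wa]{Wa} L. C. Washington, {\it Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Math. vol. 83, Springer, New York, 1997.

\end{thebibliography}

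\end{document}
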